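\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[hmargin=1.25in,vmargin=1.185in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IA}{IA}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}_{n,1}}
\newcommand{\K}{\mathcal{K}_{n,1}}
\newcommand{\KIA}{\mathcal{K}^{\mathrm{IA}}_{n,1}}
\newcommand{\LPres}[3]{\langle #1 \mid #2 \mid #3\rangle}
\newcommand{\cj}[1]{\,{}^{#1}}
\newcommand{\ba}{{\bar a}}
\newcommand{\bb}{{\bar b}}
\newcommand{\be}{{\bar e}}
\newcommand{\bh}{{\bar h}}
\newcommand{\bw}{{\bar w}}
\newcommand{\bx}{{\bar x}}

\title{A short proof of the Day--Putman presentation\\
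for the Torelli kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day and Putman found a finite L-presentation for the kernel of a Birman
exact sequence for the Torelli subgroup of $\Aut(F_n)$. We give a short
proof of their theorem that needs neither nonabelian extension theory nor
a computer. It recovers their explicit presentation and shows that three
of their ten families of relations are redundant.
\end{abstract}

\section{Introduction}

Let $F_n$ be the free group on $X=\{x_1,\ldots,x_n\}$, where $n\geq 2$. The
automorphisms of $F_n$ that act trivially on its abelianization form the
\emph{Torelli group} $\IA_n$. In \cite{DP16}, Day and Putman studied a Birman
exact sequence for this group. Their principal result is a presentation
for its kernel, which underlies their work on $\mathrm{H}_2(\IA_n;\Z)$ in
\cite{DP17}. This paper gives a simpler proof of that result.

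\paragraph{The two kernels.}
Set $F_{n,1}=F_n\ast\langle y\rangle$, and let $\A$ be the stabilizer in
$\Aut(F_{n,1})$ of the conjugacy class of $y$. We view $\Aut(F_n)$ as a subgroup
of $\A$ by letting it fix $y$. Killing $y$ gives a retraction
$\A\to\Aut(F_n)$, whose kernel we call $\K$. The \emph{Torelli kernel} $\KIA$
consists of the elements of $\K$ that act trivially on the abelianization of
$F_{n,1}$.

\paragraph{Generators.}
A \emph{letter} is an element of $X\cup X^{-1}$, so $y$ is not a letter. For
letters $a$ and $b$, write $\ba=a^{-1}$, and write $a\perp b$ if
$a\notin\{b,\bb\}$. If $p\in F_{n,1}$ does not involve $a^{\pm1}$, let $M_{a,p}$ be
the automorphism $a\mapsto pa$. For distinct basis elements $z,z'$, let
$C_{z,z'}$ be the automorphism $z\mapsto z'z(z')^{-1}$. In both cases the other
basis elements are fixed. Set
\[
S_K=\{C_{y,x},\,C_{x,y}\mid x\in X\}\cup
\{M_{a,[y^\epsilon,b]}\mid a\perp b,\ \epsilon=\pm1\}\subset\KIA.
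\]

\paragraph{Finite L-presentation.}
The group $\KIA$ is not finitely presentable \cite[Theorem B]{DP16}, so one
uses the following notion, due to Bartholdi \cite{Bartholdi}. Given finite sets
$S$ and $R^0\subset F(S)$ and $E\subset\End(F(S))$, the \emph{finite
L-presentation} $\LPres{S}{R^0}{E}$ defines the quotient of the free group
$F(S)$ by the smallest normal subgroup that contains $R^0$ and is mapped into
itself by $E$. Each element of $E$ induces an endomorphism of this quotient.

\begin{maintheorem}[{Day--Putman \cite[Theorem D]{DP16}}]
\label{thm:main}
For $n\geq2$, the group $\A$ acts faithfully on $\KIA$ by conjugation, and
there is a finite L-presentation $\KIA=\LPres{S_K}{R_K^0}{E_K}$ whose induced
endomorphisms generate the subgroup $\A$ of $\Aut(\KIA)$.
\end{maintheorem}

We prove this in the explicit form of \cite[Theorem 6.2]{DP16}, using only
the first seven of the ten families of relations listed there. See Theorem
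\ref{thm:precise} below.

\paragraph{The original proof.}
Let $\Gamma$ be the group defined by the proposed L-presentation. Day and
Putman rebuild $\A$ from $\Gamma$ in one step, as an extension of
$\Z^n\rtimes\Aut(F_n)$ by $\Gamma$. This extension does not split. To construct
it they develop a theory of twisted bilinear maps, and the identities they need
take up eleven lemmas checked in GAP. We know of no other proof in the
literature.

\paragraph{Two split extensions.}
We instead rebuild $\A$ as $(\Gamma\rtimes\Z^n)\rtimes\Aut(F_n)$. No cocycle is
then needed. Moreover, $\Gamma\rtimes\Z^n$ is generated by lifts of the
$C_{y,x}$ and the $M_{a,y}$, on which $\Aut(F_n)$ should act by very short
formulas. Checking the relations of $\Aut(F_n)$ on these generators takes a few
lines.

What remains is to show that the short formulas define endomorphisms. This
comes down to showing that they preserve one family of commutation relations.
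A few members of this family are visibly preserved. We reach the others by
three moves, two of which come from the fact that the relations of $\Gamma$ are
invariant by definition. This is Lemma \ref{lem:key}, the main step of the
proof.

\paragraph{Earlier work.}
The presentation, the action of $\Z^n$ on $\Gamma$, and the plan of finishing
with Jensen--Wahl's presentation of $\A$ all come from \cite{DP16}. Lemma
\ref{lem:recognize} is essentially a case of Day and Putman's earlier
presentation of $\K$ \cite[Theorem C]{DP12}, and we include a proof. The use of
split extensions to obtain L-presentations of normal subgroups of finitely
presented groups also appears in work of Benli \cite{Benli} and Hartung
\cite{Hartung}. The only results that our proof quotes are the presentations of
Nielsen and Jensen--Wahl, both of which are also used in \cite{DP16}. In
particular, we do not assume that $S_K$ generates $\KIA$.

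\paragraph{Outline.}
In \S\ref{sec:prelim} we give a criterion for a group to be $\K$. In
\S\ref{sec:lpres} we state the L-presentation and apply this criterion to
$\Gamma\rtimes\Z^n$.

\section{Preliminaries for the proof of Theorem \ref{thm:main}}
\label{sec:prelim}

We isolate some relations of $\K$ in \S\ref{sec:frames}, recall two known
presentations in \S\ref{sec:known}, and prove our criterion in
\S\ref{sec:recognize}.

Maps compose from right to left, and $[p,q]=pqp^{-1}q^{-1}$. The symbols
$a,b,e,f,g,h,w$ always denote letters, and $\epsilon,\eta$ denote signs. A
condition such as $g,h\perp e,f$ stands for all four conditions $g\perp e$,
$g\perp f$, $h\perp e$, $h\perp f$.

\subsection{Frames}
\label{sec:frames}

A \emph{frame} in a group $H$ consists of a homomorphism $F_n\to H$, written
$\omega\mapsto c_\omega$, and an element $m_a\in H$ for each letter $a$. Writing
$\cj{\omega}p=c_\omega pc_\omega^{-1}$, we require the following.
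\begin{compactitem}
\item[F1.\ ] The $m_a$ commute with one another.
\item[F2.\ ] $\cj{a}m_\ba=m_a^{-1}$ for every letter $a$.
\item[F3.\ ] $m_h$ commutes with $\cj{w}m_g$ whenever $g\neq h$ and $g,h\perp w$.
\end{compactitem}
Note that F2 for $a$ is equivalent to F2 for $\ba$. Given a frame, set
\begin{equation}
\label{eq:dt}
d_a=m_am_\ba\qquad\text{and}\qquad
t_\epsilon(a,b)=\cj{\bb}m_a^{-\epsilon}\cdot m_a^{\epsilon}\quad(a\perp b).
\end{equation}
Then
\begin{equation}
\label{eq:commute}
m_h\text{ commutes with }t_\epsilon(a,b)\text{ whenever }h\notin\{a,b\}.
\end{equation}
For $h\perp b$ this follows from F1 and F3. For $h=\bb$ it follows from F1,
since $m_\bb=\cj{\bb}m_b^{-1}$.

\begin{example}
Let $m_a=M_{a,y}$, and let $c_\omega$ fix $F_n$ and send $y$ to
$\omega^{-1}y\omega$. Condition F1 is clear. The automorphism $\cj{a}m_\ba$ sends
$a$ to $y^{-1}a$ and fixes the other basis elements, which gives F2. For
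$g\perp w$ we have $\cj{w}m_g=M_{g,\bw yw}$, which gives F3. We call this the
\emph{standard frame} in $\A$. It lies in $\K$, and it has
\[
c_\bx=C_{y,x},\qquad d_x=C_{x,y},\qquad t_\epsilon(a,b)=M_{a,[y^\epsilon,b]}.
\]
\end{example}

Let $S_A\subset\Aut(F_n)$ consist of the \emph{swaps} of two elements of $X$, the
\emph{inversions} of one element of $X$, and the \emph{transvections} $M_{a,b}$
with $a\perp b$. For $s\in S_A$, the \emph{$s$-transform} of a frame consists of
elements $c'_\omega$ and $m'_h$ defined as follows. We always set
$c'_\omega=c_{s(\omega)}$. If $s$ is a swap or inversion, then $m'_h=m_{s(h)}$. If
$s=M_{a,b}$, then
\begin{equation}
\label{eq:transform}
m'_a=\cj{b}m_a,\qquad m'_\bb=m_\bb m_a,\qquad m'_b=m_b\cdot\cj{b}m_a^{-1},\qquad
m'_h=m_h\ \text{ otherwise}.
\end{equation}
We do not claim that a transform is always a frame. For the standard frame,
evaluating on a basis shows that
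\begin{equation}
\label{eq:conj}
s\,c_\omega\,s^{-1}=c'_\omega\qquad\text{and}\qquad s\,m_h\,s^{-1}=m'_h
\qquad(s\in S_A).
\end{equation}

\subsection{Two known presentations}
\label{sec:known}

\begin{theorem}[Nielsen \cite{Nielsen}]
\label{thm:nielsen}
The group $\Aut(F_n)$ is generated by $S_A$ subject to the following relations.
\begin{compactitem}
\item[\textup{N1.}\ ] The relations of the signed permutation group generated by
the swaps and inversions, and
$\sigma M_{a,b}\sigma^{-1}=M_{\sigma(a),\sigma(b)}$ for $\sigma$ in that group.
\item[\textup{N2.}\ ] $M_{a,\bb}M_{a,b}=1$.
\item[\textup{N3.}\ ] $M_{\ba,b}M_{b,a}M_{a,\bb}$ equals the signed permutation
$a\mapsto\bb$, $b\mapsto a$.
\item[\textup{N4.}\ ] $[M_{a,b},M_{e,f}]=1$ if $a\neq e$ and $a,e\perp b,f$.
\item[\textup{N5.}\ ] $M_{b,a}M_{e,b}=M_{e,b}M_{b,a}M_{e,a}$ if $a\perp b$ and
$e\perp a,b$.
\end{compactitem}
\end{theorem}

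The next theorem is the case $k=1$ of \cite[Theorem 7.1]{JW}, as corrected in
\cite[Theorem 5.2]{DP12}. We have gathered the relations that mix $S_A$ with the
other generators into the conjugation formulas \eqref{eq:conj}.

\begin{theorem}[Jensen--Wahl \cite{JW}]
\label{thm:jw}
The group $\A$ is generated by $S_A$ and the elements $c_x$ (for $x\in X$) and
$m_a$ of the standard frame, subject to \textup{N1--N5}, \textup{F1},
\textup{F2} and \eqref{eq:conj}.
\end{theorem}

\subsection{Recognizing the larger kernel}
\label{sec:recognize}

\begin{lemma}
\label{lem:recognize}
Let $G$ be a group generated by a frame. Assume that for each $s\in S_A$ some
endomorphism $\psi_s$ of $G$ takes this frame to its $s$-transform. If
$\Phi\colon G\to\A$ is a homomorphism taking this frame to the standard one, then
$\Phi$ is an isomorphism onto $\K$.
\end{lemma}

\begin{proof}
We check that the $\psi_s$ satisfy N1--N5. These relations hold on the
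$c_\omega$, so by F2 it suffices to check them on one of $m_h$ and $m_\bh$ for
each $h$. Letters that do not occur in a relation, with either sign, can be
ignored. Write $\psi_{a,b}$ for $\psi_{M_{a,b}}$. By \eqref{eq:transform}, this map
fixes $m_\ba$ and sends
\[
m_\bb\mapsto m_\bb m_a\qquad\text{and}\qquad m_bm_a\mapsto m_b.
\]
\begin{compactitem}
\item[N1.\ ] These hold because \eqref{eq:transform} treats all letters alike.
\item[N2.\ ] The composite fixes $m_\ba$ and sends
$m_\bb\mapsto m_\bb m_a\mapsto m_\bb$.
\item[N3.\ ] The composite sends $m_b\mapsto m_bm_a\mapsto m_a\mapsto m_a$ and
$m_\ba\mapsto m_\ba\mapsto m_\ba m_b\mapsto m_b$.
\item[N4.\ ] By N2 we may assume $f\neq\bb$. The element $\psi_{a,b}(m_h)$ is a word
in $m_h,m_a,c_b$, and $\psi_{e,f}$ fixes $m_a$ and $c_b$. So the two composites agree
on $m_h$ if $\psi_{e,f}$ fixes $m_h$, and likewise if $\psi_{a,b}$ does. This leaves
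$f=b$ and $h=\bb$, where both give $m_\bb m_am_e$.
\item[N5.\ ] Both sides fix $m_\be$ and send $m_\bb$ to $m_\bb m_e$. The left side
sends $m_\ba$ to $m_\ba m_b$, and the right side sends
$m_\ba\mapsto m_\ba m_e\mapsto m_\ba m_bm_e\mapsto m_\ba m_b$.
\end{compactitem}
Thus $\Aut(F_n)$ acts on $G$. By \eqref{eq:conj}, the map $\Phi$ extends to a
homomorphism $G\rtimes\Aut(F_n)\to\A$ that is the identity on $\Aut(F_n)$. The
relations in Theorem \ref{thm:jw} hold in $G\rtimes\Aut(F_n)$, so this
homomorphism has an inverse. Since $\Phi(G)\subset\K$ and
$\A=\K\rtimes\Aut(F_n)$, the lemma follows.
\end{proof}

\section{A finite L-presentation for $\KIA$}
\label{sec:lpres}

We state the L-presentation in \S\ref{sec:statement} and explain its
endomorphisms in terms of frames in \S\ref{sec:interpret}. We then build
$\Gamma\rtimes\Z^n$ and its endomorphisms in \S\ref{sec:extension}, and finish the
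proof in \S\ref{sec:proof}.

\subsection{Statement of L-presentation}
\label{sec:statement}

As the standard frame suggests, we name the elements of $S_K$ by the symbols
$c_\bx$ and $d_x$ and $t_\epsilon(a,b)$, where $x\in X$ and $a\perp b$. In $F(S_K)$,
set $d_\bx=d_x$, extend $\bx\mapsto c_\bx$ to a homomorphism
$\omega\mapsto c_\omega$ on $F_n$, and define $\cj{\omega}p$ as before. The set
$R_K^0$ consists of the following relations.
\begin{compactitem}
\item[R1.\ ] $[d_a,d_b]=1$.
\item[R2.\ ] $[t_\epsilon(a,e),t_+(b,f)]=1$ if $a\neq b$ and $a,b\perp e,f$.
\item[R3.\ ] $[d_e,t_\epsilon(a,b)]=1$ if $e\perp a,b$.
\item[R4.\ ] $\cj{b}t_\epsilon(a,b)=t_\epsilon(a,\bb)^{-1}$.
\item[R5.\ ] $d_b^{-\epsilon}\,t_\epsilon(a,b)\,d_b^{\epsilon}=t_{-\epsilon}(a,b)^{-1}$.
\item[R6.\ ] $d_a^{\epsilon}\,t_\epsilon(a,b)\,d_a^{-\epsilon}=t_{-\epsilon}(a,b)^{-1}$.
\item[R7.\ ] $t_\epsilon(a,b)\,t_\epsilon(\ba,b)=\cj{\bb}d_a^{-\epsilon}\cdot d_a^{\epsilon}$.
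\end{compactitem}

The set $E_K$ consists of three kinds of endomorphisms of $F(S_K)$. Each fixes the
generators not mentioned in its description. First, for $x\in X$ and $\eta=\pm1$,
the endomorphism $\mu_{x,\eta}$ sends
\begin{align*}
c_\bx&\mapsto d_x^{\eta}\,c_\bx,\\
c_w&\mapsto c_w\,t_{-\eta}(x,w)&&\text{if $w\in X^{-1}$ and $w\perp x$},\\
t_\epsilon(a,b)&\mapsto d_x^{\eta}\,t_\epsilon(a,b)\,d_x^{-\eta}&&\text{if $x\in\{a,b\}$}.
\end{align*}
Second, for $s\in S_A$, the endomorphism $\phi_s$ sends $c_\omega$ to
$c_{s(\omega)}$. If $s$ is a swap or inversion, it sends $d_a$ to $d_{s(a)}$ and
$t_\epsilon(a,b)$ to $t_\epsilon(s(a),s(b))$. If $s=M_{a,b}$, its other values are in
Table \ref{table:phi}. Third, $E_K$ contains conjugation by $c_a$ for each letter
$a$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
$\begin{array}{c|l||c|l}
p&\phi_s(p)&p&\phi_s(p)\\ \hline
d_a & d_a\,t_+(a,\bb)^{-1}
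 & t(e,\ba) & \cj{b}\bigl(t(e,\ba)\,t(e,b)^{-1}\bigr)\\
d_b & d_b\,t_-(a,\bb)^{-1}
 & t(\bb,e) & t(\bb,e)\,t(a,e)\\
t(a,b) & r^{-1}
 & t(b,a) & t_{-\epsilon}(\bb,a)\,d_b^{\epsilon}\,r\,d_a^{-\epsilon}\\
t(a,\bb) & \cj{b}r
 & t(\bb,a) & \cj{\ba\bb}(d_b^{-\epsilon}r^{-1})\cdot\cj{\ba}t(\bb,\ba)^{-1}\cdot d_a^{\epsilon}\\
t(a,e) & \cj{\be}r\cdot t(a,e)\,r^{-1}
 & t(b^{\pm1},\ba) & \cj{ba}\phi_s(t(b^{\pm1},a))^{-1}\\
t(e,a) & \cj{\ba}t(e,b)\cdot t(e,a)
 & t(b,e) & t(b,e)\,\phi_s(t(a,e))^{-1}
\end{array}$
\caption{The endomorphism $\phi_s$ for $s=M_{a,b}$. Here $t=t_\epsilon$ and
$r=t_\epsilon(a,\bb)$ and $e\perp a,b$.}
\label{table:phi}
\end{table}

\begin{theorem}
\label{thm:precise}
With these choices, $\KIA=\LPres{S_K}{R_K^0}{E_K}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:precise} contains \cite[Theorem 6.2]{DP16}. Our R1--R7 are
the relations with those names there. The further relations R8--R10 hold in
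$\KIA$, since the two sides of each multiply one letter by the same word. They
are therefore redundant. Our $\mu_{x,\eta}$ and $\phi_s$ are the endomorphisms
$\phi(M_{x,y}^\eta)$ and $\phi(s)$ of \cite{DP16}, up to three slips in the arXiv
version: the value of $\mu_{x,\eta}$ on $t_\epsilon(b,\bx)$ is omitted, the exponent
$\epsilon$ of $d_b$ is missing from $\phi_s(t(\bb,\ba))$, and $C_{y,\cdot}$ is
printed as $C_{y^\epsilon,\cdot}$ in $\phi_s(t(b,e))$. The inner automorphisms in
$E_K$ do not affect the group presented. They are there so that the induced
endomorphisms generate all of $\A$.
\end{remark}

\subsection{Interpreting the endomorphisms}
\label{sec:interpret}

Using \eqref{eq:dt}, we can evaluate any word in $S_K$ at any frame. The
equations in this section are between such values.

\begin{lemma}
\label{lem:mu}
At any frame, $\mu_{x,\eta}(p)=m_x^{\eta}\,p\,m_x^{-\eta}$ for all $p\in S_K$.
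\end{lemma}

\begin{proof}
For $d_a$ and $c_\bx$ this follows from F1 and F2, and for $c_w$ it is
\eqref{eq:dt}. Let $p=t_\epsilon(a,b)$. If $x\notin\{a,b\}$, use \eqref{eq:commute}.
Otherwise $\bx\notin\{a,b\}$, so $m_\bx$ commutes with $p$. Conjugating $p$ by
$m_x^\eta$ is then the same as conjugating it by $d_x^\eta$.
\end{proof}

Fix $s\in S_A$. If $s=M_{a,b}$, call the generators $t_\epsilon(b,e)$ with
$e\perp a,b$ \emph{exceptional}.

\begin{lemma}
\label{lem:phi}
Consider a frame whose $s$-transform satisfies \textup{F1}. For $p\in S_K$, let
$p'$ be the value of $p$ at the transform, again computed by \eqref{eq:dt}. Then
$\phi_s(p)=p'$ unless $p$ is exceptional. If the transform is a frame, then
$\phi_s(p)=p'$ for all $p\in S_K$.
\end{lemma}

\begin{proof}
Only the entries of Table \ref{table:phi} need attention. Inverting every $m_h$
gives another frame, inverts every $m'_h$ and $d_h$, and exchanges $t_+$ with
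$t_-$. We may therefore take $\epsilon=1$. Set
\begin{equation}
\label{eq:uv}
u=m'_\bb=m_\bb m_a\quad\text{and}\quad v=m'_a=\cj{b}m_a,
\qquad\text{so that}\quad m'_b=m_bv^{-1}=\cj{b}u^{-1}.
\end{equation}
Then $r=v^{-1}m_a$, and substituting \eqref{eq:dt} into the table gives
\begin{align*}
\phi_s(d_a)&=m_\ba m_a\cdot m_a^{-1}v=m_\ba v,\\
\phi_s(d_b)&=m_bm_\bb\cdot m_av^{-1}=u\,m'_b,\\
\phi_s(t(a,b))&=m_a^{-1}v=\cj{\bb}v^{-1}\cdot v,\\
\phi_s(t(a,\bb))&=\cj{b}v^{-1}\cdot v,\\
\phi_s(t(a,e))&=\cj{\be}(v^{-1}m_a)\cdot\cj{\be}m_a^{-1}m_a\cdot m_a^{-1}v
  =\cj{\be}v^{-1}\cdot v,\\
\phi_s(t(e,a))&=\cj{\ba\bb}m_e^{-1}\cj{\ba}m_e\cdot\cj{\ba}m_e^{-1}m_e
  =\cj{\ba\bb}m_e^{-1}\cdot m_e,\\
\phi_s(t(e,\ba))&=\cj{b}\bigl(\cj{a}m_e^{-1}m_e\cdot m_e^{-1}\cj{\bb}m_e\bigr)
  =\cj{ba}m_e^{-1}\cdot m_e,\\
\phi_s(t(\bb,e))&=\cj{\be}m_\bb^{-1}m_\bb\cdot\cj{\be}m_a^{-1}m_a
  =\cj{\be}u^{-1}\cdot u,\\
\phi_s(t(b,a))&=\cj{\ba}m_\bb\cdot m'_b\cdot m_\ba^{-1}
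  =\cj{\ba}u\cdot m'_b=\cj{\ba\bb}(m'_b)^{-1}\cdot m'_b,\\
\phi_s(t(\bb,a))&=\cj{\ba\bb}(u^{-1}\cj{b}u)\cdot\cj{\ba}m_\bb^{-1}m_\bb\cdot m_am_\ba
  =\cj{\ba\bb}u^{-1}\cdot u.
\end{align*}
The eighth line uses F3, and the last two use $\cj{\ba}m_a=m_\ba^{-1}$. Each right
side is the required $p'$. The entries for $t(b^{\pm1},\ba)$ follow, because R4 is
a formal consequence of \eqref{eq:dt} and so holds at the transform. Finally,
\[
\phi_s(t(b,e))=\cj{\be}m_b^{-1}\cdot m'_b\cdot\cj{\be}v
\qquad\text{and}\qquad
t(b,e)'=\cj{\be}m_b^{-1}\cdot\cj{\be}v\cdot m'_b.
\]
These agree if the transform satisfies F3.
\end{proof}

\subsection{Constructing the extension}
\label{sec:extension}

Let $\Gamma=\LPres{S_K}{R_K^0}{E_K}$. By definition, the $\mu_{x,\eta}$ and the
$\phi_s$ induce endomorphisms of $\Gamma$. We use them to build a group to which
Lemma \ref{lem:recognize} applies.

\begin{lemma}
\label{lem:action}
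The $\mu_{x,+}$ are commuting automorphisms of $\Gamma$, with inverses $\mu_{x,-}$.
\end{lemma}

\begin{proof}
By R4, the formula $\mu_{x,\eta}(c_w)=c_w\,t_{-\eta}(x,w)$ holds in $\Gamma$ for every
letter $w\perp x$. The composite $\mu_{x,\eta}\mu_{x,-\eta}$ sends such a $c_w$ to
$c_w\,t_{-\eta}(x,w)\,d_x^\eta\,t_\eta(x,w)\,d_x^{-\eta}$, which is $c_w$ by R6. It
plainly fixes the other generators.

For distinct $x,z\in X$, compare the two composites of $\mu_{x,-}$ and $\mu_{z,-}$.
Both fix each $d_a$, and they agree on each $t_\epsilon(a,b)$ by R1. For
$w\perp x,z$, both send $c_w$ to $c_w\,t_+(x,w)\,t_+(z,w)$, by R2. Both send $c_\bx$
to $d_x^{-1}c_\bx\,t_+(z,\bx)$, and the case of $c_{\bar z}$ is symmetric.
\end{proof}

We can thus form $G=\Gamma\rtimes\Z^n$, where $\Z^n$ has basis
$\{m_x\mid x\in X\}$ and $m_x$ acts by $\mu_{x,+}$. Set $m_\bx=m_x^{-1}d_x$.

\begin{lemma}
\label{lem:frame}
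The $c_\omega$ and $m_a$ form a frame in $G$, and the generators of $\Gamma$ satisfy
\eqref{eq:dt}. In particular, this frame generates $G$.
\end{lemma}

\begin{proof}
The $d_a$ commute by R1 and are fixed by $\Z^n$. This gives F1 and $d_a=m_am_\ba$.
The relation $m_xc_\bx m_x^{-1}=d_xc_\bx$ is F2.

Next, the generator $t_\epsilon(a,b)$ satisfies \eqref{eq:commute}. For $h\in X$ this
is part of the definition of $\mu_{h,+}$. Let $h=\bx$ with $x\in X$. If
$x\in\{a,b\}$, then $m_x$ and $d_x$ conjugate $t_\epsilon(a,b)$ in the same way.
Otherwise $x\perp a,b$, and both commute with it, by R3 in the case of $d_x$.

The second equation of \eqref{eq:dt} says that
$m_a^{-\epsilon}c_b\,m_a^{\epsilon}=c_b\,t_\epsilon(a,b)$. For $a=x\in X$ this is the
formula for $\mu_{x,-\epsilon}(c_b)$. Using this case, R7 and \eqref{eq:commute}, we
get
\[
c_b\,t_\epsilon(\bx,b)\,t_\epsilon(x,b)=d_x^{-\epsilon}c_b\,d_x^{\epsilon}
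=m_\bx^{-\epsilon}c_b\,t_\epsilon(x,b)\,m_\bx^{\epsilon}
=m_\bx^{-\epsilon}c_b\,m_\bx^{\epsilon}\,t_\epsilon(x,b),
\]
which is the case $a=\bx$. Finally, F3 follows from F1 and \eqref{eq:commute},
since
\begin{equation}
\label{eq:solve}
\cj{w}m_g=m_g\,t_+(g,\bw)^{-1}.\qedhere
\end{equation}
\end{proof}

We need two more relations in $G$:
\begin{align}
m_am_b&\text{ commutes with }\cj{\bb}m_a&&\text{if }a\perp b,\label{eq:near}\\
m_h&\text{ commutes with }\cj{ef}m_g&&\text{if $g\neq h$ and }g,h\perp e,f.\label{eq:far}
\end{align}
By R5 and R6, the product $d_bd_a$ commutes with $t_+(a,b)$. So do $m_\ba$ and
$m_\bb$, and hence so does $m_am_b$. This gives \eqref{eq:near}. For
\eqref{eq:far}, expand $\cj{\be}m_h$ and $\cj{f}m_g$ by \eqref{eq:solve}. Each factor
of the first commutes with each factor of the second, by F1, \eqref{eq:commute}
and R2.

\begin{lemma}
\label{lem:key}
For each $s\in S_A$, the $s$-transform of the frame in $G$ is a frame.
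\end{lemma}

\begin{proof}
This is clear for swaps and inversions, so let $s=M_{a,b}$ and use the notation
\eqref{eq:uv}. The element $v=\cj{b}m_a$ commutes with $u$ by \eqref{eq:near}, and
with each $m_h$ for $h\notin\{a,\bb\}$ by \eqref{eq:commute} and \eqref{eq:solve}.
So $u$, $v$ and these $m_h$ generate an abelian group. It contains every $m'_h$,
which gives F1. Condition F2 holds since $\cj{ba}m_\ba=v^{-1}$ and
$\cj{b}u=(m'_b)^{-1}$.

It remains to prove F3. For $g\neq h$ and $g,h\perp w$, let $Z(h,w,g)$ be the
statement that $m'_h$ commutes with $\cj{s(w)}m'_g$, or equivalently with
$t_+(g,\bw)'$. There are three moves between these statements.
\begin{compactitem}
\item[(i)] $Z(h,w,g)\Leftrightarrow Z(g,\bw,h)$.
\item[(ii)] $Z(h,w,g)\Leftrightarrow Z(\bh,w,g)$ if $g\perp h$ and $t_+(g,\bw)$ is not
exceptional.
\item[(iii)] $Z(h,w,g)\Leftrightarrow Z(g,w,h)$ if $w\in\{a,b\}$.
\end{compactitem}
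Move (i) is conjugation by $c'_\bw$. For the others, recall that $\phi_s$ is an
endomorphism of $\Gamma$. By Lemma \ref{lem:phi}, every relation of $\Gamma$ that
avoids the exceptional generators therefore holds at the transform. In
particular, R3 says that $m'_hm'_\bh$ commutes with $t_+(g,\bw)'$, which gives (ii).

For (iii), set $P=\cj{s(w)}m'_g$ and $Q=\cj{s(w)}m'_h$. Relation R2 says that
$P^{-1}m'_g$ commutes with $Q^{-1}m'_h$. If $m'_h$ commutes with $P$, then it commutes
with $P^{-1}m'_g$, and hence so does $Q$. As $Q$ commutes with $P$, it commutes with
$m'_g$. The converse is symmetric.

Call a letter $h$ \emph{plain} if $h\notin\{a,b,\bb\}$, so that $m'_h=m_h$. By (i),
three cases suffice.

\smallskip\noindent\textbf{Case 1:} $w=b$.
By (iii) we may assume that $g$ is plain. If $h$ is also plain, then $Z(h,b,g)$ is
F3. Otherwise $h=a$, and $\cj{b}m_a$ commutes with $\cj{b}m_g$ by F1.

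\smallskip\noindent\textbf{Case 2:} $w=a$.
If $g$ and $h$ are plain, use \eqref{eq:far}. Otherwise (iii) and (ii) let us assume
that $h=b$, so $g$ is plain or equals $\bb$. Since $m'_b=\cj{b}u^{-1}$, we must show
that $u=m_\bb m_a$ commutes with $\cj{a}m'_g$. The factor $m_a=\cj{a}m_\ba^{-1}$ does
so by F1. The factor $m_\bb$ does so by F3 if $g$ is plain, and by \eqref{eq:near}
for the pair $(\bb,a)$ if $g=\bb$.

\smallskip\noindent\textbf{Case 3:} $w\perp a,b$.
We treat all such $w$ together, so by (i) the order of $g$ and $h$ does not matter.
The element $\cj{w}m'_g$ is a word in $\cj{w}m_g$ and $\cj{w}m_a$ and $\cj{wb}m_a$. If
$h$ is plain, then $m_h$ commutes with all three, by F3 and \eqref{eq:far}. This
leaves the three pairs in $\{a,b,\bb\}$. Since $\ba$ is plain, two of them are
settled by
\[
Z(\ba,\bw,\bb)\overset{\text{(ii)}}{\Longrightarrow}Z(a,\bw,\bb)
\overset{\text{(i)}}{\Longrightarrow}Z(\bb,w,a)
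\overset{\text{(ii)}}{\Longrightarrow}Z(b,w,a).
\]
The generators used here are $t_+(\bb,w)$ and $t_+(a,\bw)$, which are not
exceptional. Lastly, $u$ commutes with $\cj{w}m_b$ by F3 and with $\cj{w}v$ by
$Z(\bb,w,a)$. Since $m'_b=m_bv^{-1}$, this proves $Z(\bb,w,b)$.
\end{proof}

\begin{lemma}
\label{lem:extend}
For each $s\in S_A$, some endomorphism $\psi_s$ of $G$ takes the frame to its
$s$-transform.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:key} and \ref{lem:phi}, the transform is a frame, and the map
$\phi_s\colon\Gamma\to\Gamma\subset G$ is evaluation at it. Lemma \ref{lem:mu}
applied to this frame gives
\[
\phi_s(\mu_{x,+}(p))=m'_x\,\phi_s(p)\,(m'_x)^{-1}\qquad(x\in X,\ p\in\Gamma).
\]
The $m'_x$ commute, so $\phi_s$ extends to an endomorphism $\psi_s$ of
$\Gamma\rtimes\Z^n$ with $\psi_s(m_x)=m'_x$. It sends $m_\bx=m_x^{-1}d_x$ to
$(m'_x)^{-1}d'_x=m'_\bx$.
\end{proof}

\subsection{Proof of L-presentation}
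\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
We first check that R1--R7 hold at the standard frame. Relations R1, R3, R4, R6
and R7 hold at every frame, by F1, F3, \eqref{eq:dt} and \eqref{eq:commute}. The two
automorphisms in R2 multiply different letters by words that both of them fix.
Relation R5 holds because $d_b^{-\epsilon}$ fixes $a$ and sends $[y^\epsilon,b]$ to
$[y^{-\epsilon},b]^{-1}$.

By \eqref{eq:conj}, each transform of the standard frame is a frame. Lemmas
\ref{lem:mu} and \ref{lem:phi} thus show that $\mu_{x,\eta}$ and $\phi_s$ lift
conjugation by $M_{x,y}^\eta$ and by $s$. So evaluation at the standard frame
defines a homomorphism $\Gamma\to\KIA$. It extends to a homomorphism
$\Phi\colon G\to\A$ with $\Phi(m_x)=M_{x,y}$, which takes the frame of $G$ to the
standard one.

By Lemmas \ref{lem:frame}, \ref{lem:extend} and \ref{lem:recognize}, the map $\Phi$
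is an isomorphism from $\Gamma\rtimes\Z^n$ to $\K$. On the abelianization of
$F_{n,1}$, the subgroup $\Gamma$ acts trivially and $\Z^n$ acts faithfully. Hence
$\Phi$ maps $\Gamma$ isomorphically onto $\KIA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The endomorphisms induced by $E_K$ are the conjugations by the $M_{x,y}^{\pm1}$,
the $c_a$ and the elements of $S_A$. This set is closed under inversion, and it
generates $\A$ by Theorem \ref{thm:jw} and F2.

To see that the action is faithful, suppose that $\theta\in\A$ centralizes $\KIA$.
Let $N$ be the normal closure of $y$ in $F_{n,1}$. Conjugation by any element of $N$
lies in $\KIA$, so $\theta$ fixes $N$ pointwise. For $q\in F_{n,1}$ and $p\in N$ we
then have $\theta(q)\,p\,\theta(q)^{-1}=qpq^{-1}$. Thus $q^{-1}\theta(q)$ centralizes
the nonabelian subgroup $N$ of a free group, and so is trivial.
\end{proof}

\begin{thebibliography}{9}

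\bibitem{Bartholdi}
L. Bartholdi, Endomorphic presentations of branch groups,
\emph{J. Algebra} 268 (2003), 419--443.

\bibitem{Benli}
M. G. Benli, Indicable groups and endomorphic presentations, arXiv:1112.1764.

\bibitem{DP12}
M. Day and A. Putman, A Birman exact sequence for $\Aut(F_n)$,
\emph{Adv. Math.} 231 (2012), 243--275. arXiv:1104.2371.

\bibitem{DP16}
M. Day and A. Putman, A Birman exact sequence for the Torelli subgroup of
$\Aut(F_n)$, \emph{Internat. J. Algebra Comput.} 26 (2016), 585--617.
arXiv:1507.08976, version dated March 30, 2016.

\bibitem{DP17}
M. Day and A. Putman, On the second homology group of the Torelli subgroup of
$\Aut(F_n)$, \emph{Geom. Topol.} 21 (2017), 2851--2896.

\bibitem{Hartung}
R. Hartung, A note on invariantly finitely $L$-presented groups, arXiv:1205.0143.

\bibitem{JW}
C. A. Jensen and N. Wahl, Automorphisms of free groups with boundaries,
\emph{Algebr. Geom. Topol.} 4 (2004), 543--569.

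\bibitem{Nielsen}
J. Nielsen, Die Isomorphismengruppe der freien Gruppen,
\emph{Math. Ann.} 91 (1924), 169--209.

\end{thebibliography}
\end{document}
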